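\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\bar{\Q}_{\ell}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A case of Serre's uniformity problem via Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemos proved that a non-CM elliptic curve over $\Q$ whose mod $q$ Galois image normalises a split Cartan subgroup for one prime $q$ has surjective mod $p$ representation for all $p>37$. We give a simpler proof. The integrality of the $j$-invariant is read off from one Fourier coefficient of an explicit sum of products of weight one Eisenstein series. This replaces Chen's isogeny, the winding quotient of Darmon and Merel, and the formal immersion argument.
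\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. For a prime $p$, write $\bar{\rho}_{E,p}:G_{\Q}\rightarrow\GL_2(\F_p)$ for the Galois representation on $E[p]$. If $E$ has no complex multiplication (CM), then $\bar{\rho}_{E,p}$ is surjective for all large $p$, by a theorem of Serre~\cite{ser72}. His uniformity problem asks for a bound independent of $E$, and the expected bound is $37$. Only one obstruction remains.

\begin{thm}[\cite{ser72,ser81,maz,bp,bpr}]\label{known}
If $E/\Q$ has no CM and $p>37$ is prime, then $\bar{\rho}_{E,p}$ is either surjective or takes values in the normaliser of a non-split Cartan subgroup.
\end{thm}

Turcas~\cite{tur} has deduced the existence of a uniform bound from the Bombieri--Lang conjecture, and reports on a recent announcement of an unconditional, extremely large one. Neither gives $37$. Building on Darmon and Merel~\cite{dm}, Lemos obtained the bound $37$ for curves with a rational cyclic isogeny~\cite{lem1}, and then in the following case.

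\begin{thm}[{\cite[Theorem~1.4]{lem2}}]\label{main}
Let $E/\Q$ be an elliptic curve without CM. If, for some prime $q$, the representation $\bar{\rho}_{E,q}$ takes values in the normaliser of a split Cartan subgroup, then $\bar{\rho}_{E,p}$ is surjective for all primes $p>37$.
\end{thm}

This is the main theorem of~\cite{lem2}, and our purpose is to give a simpler proof of it. We do not discuss the analogues for $\Q$-curves found in that paper. As there, the hypothesis means that $G_{\Q}$ preserves an unordered pair of distinct lines in $E[q]$. For $q=2$, it says that $E$ has a rational point of order $2$. The possible values of $q$ are known.

\begin{thm}[\cite{bpr,bdmtv}]\label{split}
Under the hypotheses of Theorem~\ref{main}, we have $q\leq 7$.
\end{thm}

We keep Lemos's division of the proof into two steps. The second is a finite computation. The difficulty lies in the first, which is the following statement (cf.~\cite[Proposition~1.5]{lem2}).

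\begin{prop}\label{int}
Let $E/\Q$ be an elliptic curve, and let $q<p$ be primes with $p\geq 11$. Assume that $\bar{\rho}_{E,q}$ takes values in the normaliser of a split Cartan subgroup, and $\bar{\rho}_{E,p}$ in the normaliser of a non-split one. Then $j(E)\in\Z$.
\end{prop}

The proof in~\cite{lem2} follows Mazur~\cite{maz}. It needs a non-zero quotient of rank zero of the Jacobian of $X_0(q)\times_{X(1)}X_{\mathrm{ns}}^+(p)$. This is obtained by extending the work of Darmon and Merel, which rests on Chen's isogeny and on the non-vanishing of a winding element. N\'eron models, Raynaud's specialisation theorem and Hecke operators in characteristic $\ell$ are then used to find a differential on this quotient which does not vanish at a cusp modulo $\ell$.

We keep Mazur's principle, but write the differential down. It comes from a product of two Eisenstein series of weight one on a curve $X_0(N)$. Rankin's unfolding shows that only newforms with $L(f,1)\neq 0$ occur in such a product. The curve $E$ gives a Galois-invariant divisor on $X_0(N)$, and the leading coefficient of our differential along this divisor is $4p$ or $8p$ times an algebraic unit. This one computation replaces both the non-vanishing theorem and the formal immersion. It applies at every cusp, and it includes $q=2$, for which~\cite{lem2} appeals to~\cite{lem1}. No result of~\cite{dm,lem1,lem2} is assumed. Besides Theorems~\ref{known} and~\ref{split}, the only deep input is the theorem of Kolyvagin and Logachev, on which the earlier proof also depends. In the second step, a table of point counts replaces the use of a database.

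Several of the ideas have earlier sources. The link between products of Eisenstein series and $L$-values is due to Rankin~\cite{ran} and Shimura~\cite{shi}. Borisov and Gunnells~\cite{bg} showed that, in weight two, such products account exactly for the forms of analytic rank zero (see also~\cite{dn}). Our divisor is a weighted version of the correspondences between non-split and split Cartan curves in~\cite{dm,chen,rw,cs}. The use of $\ell$-adic integrals in place of formal immersions comes from the Chabauty--Coleman method; Studnia~\cite{stu} uses it in this way on twists of $X(p)$. What we believe to be new is the use of an Eisenstein product as the differential, together with the computation of its leading coefficient.

\section{Products of Eisenstein series of weight one}\label{eis}

Let $q<p$ be primes with $p\geq 11$. Put $m=q$ if $q$ is odd and $m=4$ if $q=2$, and let $N=mp^2$.

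For a lattice $L\subset\C$ and $w\in\Q L\smallsetminus L$, Hecke's Eisenstein series is defined by analytic continuation:
\[
Z(w,L)=-\frac{1}{2\pi i}\sum_{v\in w+L}v^{-1}|v|^{-2s}\,\Big|_{s=0}.
\]
It is odd in $w$ and homogeneous of degree $-1$ in $(w,L)$. For fixed rational $\alpha,\beta$, not both integers, $Z(\alpha\tau+\beta,\gen{\tau,1})$ is a holomorphic modular form of weight one in $\tau$. If $0\leq\alpha<1$, $y=e^{2\pi i\tau}$ and $u=e^{2\pi i(\alpha\tau+\beta)}$, its expansion is
\begin{equation}\label{exp}
\frac12-\alpha+\sum_{n\geq 0}\frac{y^nu}{1-y^nu}-\sum_{n\geq 1}\frac{y^nu^{-1}}{1-y^nu^{-1}}
\end{equation}
(see~\cite{hec}, and also~\cite[\S4.8]{ds}).

Let $X$ be the compactified modular curve of quadruples $(E,C,A,B)$, where $C\subset E$ is cyclic of order $m$ and $A,B\subset E$ are distinct subgroups of order $p$. The map
\[
(E,C,A,B)\mapsto\bigl(E/A,\,(C+p^{-1}B)/A\bigr)
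\]
identifies $X$ with $X_0(N)$ over $\Z[1/N]$. The point $z$ of $X_0(N)(\C)$ corresponds to
\begin{equation}\label{std}
\bigl(\C/\gen{pz,1},\ \gen{1/m},\ \gen{z},\ \gen{1/p}\bigr).
\end{equation}
For a subgroup $A\subset\C/L$, let $L_A$ be its preimage in $\C$. Define a modular form of weight two on $X$ by
\[
h(L,C,A,B)=\sum_{Q\text{ generating }C}Z(Q,L_A)\bigl(Z(Q,L_B)-Z(Q,L)\bigr).
\]
Evaluating at~\eqref{std}, we regard $h$ as an element of $M_2(\Gamma_0(N))$. Let $h_0$ be its cuspidal part, so that $h-h_0$ is an Eisenstein series.

\begin{lem}\label{rankin}
The form $h_0$ is a linear combination of forms $f(\nu z)$, where $f$ is a newform of level dividing $N/\nu$ and $L(f,1)\neq 0$.
\end{lem}

\begin{proof}
The forms $f(\nu z)$ span $S_2(\Gamma_0(N))$, and those coming from different newforms are orthogonal. So let $f=\sum a_ne^{2\pi inz}$ be a newform with $L(f,1)=0$. We must show that $h$ is orthogonal to $f(\nu z)$.

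At~\eqref{std} we have $Q=a/m$ with $a\in(\Z/m\Z)^{\times}$, and $L_A=\gen{z,1}$. The elements of $Q+L_B$ outside $Q+L$ are the numbers $(Ncz+d)/mp$ with $c,d\in\Z$, $d\equiv pa\pmod m$ and $p\nmid d$. Expand both factors of $h$ in Dirichlet characters of the variable $a$. Only odd characters $\chi$ modulo $m$ occur, and these are primitive. Using~\eqref{exp} for the first factor, we find that $h$ is a linear combination of the products $G_{\chi}(z)\mathcal{E}_{\chi}(z,0)$, where
\[
G_{\chi}(z)=b_0+\sum_{n\geq 1}b_ne^{2\pi inz},\qquad b_n=\sum_{d\mid n}\chi(d),
\]
is the Eisenstein series of weight one and character $\chi$, and
\[
\mathcal{E}_{\chi}(z,s)=\sum_{\substack{c,d\in\Z\\ (d,N)=1}}\frac{\chi(d)\,(\operatorname{Im}z)^s}{(Ncz+d)\,|Ncz+d|^{2s}}.
\]
Let $I(s)$ be the integral of $\overline{f(\nu z)}G_{\chi}(z)\mathcal{E}_{\chi}(z,s)$ over a fundamental domain for $\Gamma_0(N)$, with respect to Lebesgue measure. It is an entire function of $s$. The $a_n$ are real, so unfolding (see~\cite[\S2]{shi}) gives, for $\operatorname{Re}s$ large,
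\[
I(s)=\frac{2\,\Gamma(s+1)}{(4\pi\nu)^{s+1}}\prod_{r\nmid N}\bigl(1-\chi(r)r^{-2s-1}\bigr)^{-1}\sum_{n\geq 1}\frac{a_nb_{\nu n}}{n^{s+1}}.
\]
Apart from the first factor, this is an Euler product. At primes $r\nmid N$, its factors are those of the entire function $L(f,s+1)L(f,\chi,s+1)$, by~\cite[Lemma~1]{shi}. At primes $r\mid N$, its factors converge for $\operatorname{Re}s>-1/2$, since $a_nb_{\nu n}=O(n^{1/2+\epsilon})$. Hence $I(s)$ is $L(f,s+1)L(f,\chi,s+1)$ times a function holomorphic for $\operatorname{Re}s>-1/2$, and $I(0)=0$.
\end{proof}

Put $x=e^{2\pi i\tau/mp}$. Fixing the coordinates of $C,A,B$ in the basis $\tau,1$ gives a map $\tau\mapsto(\C/\gen{\tau,1},C,A,B)$ from the upper half plane to $X$. Let $\omega$ be the holomorphic differential on $X$ whose pull-back along each of these maps is
\begin{equation}\label{omega}
h_0(\gen{\tau,1},C,A,B)\,\frac{dx}{x}.
\end{equation}

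Let $\ell\nmid N$ be a prime, and fix an isomorphism $\C\cong\Ql$. For a divisor $D$ of degree zero on $X_{\Ql}$, the integral $\int_D\omega\in\Ql$ is obtained by pairing $\omega$ with the $\ell$-adic logarithm of the class of $D$ in the Jacobian. It is additive in $D$, linear in $\omega$, and compatible with homomorphisms of abelian varieties. Between two points with the same reduction, it is computed by integrating power series term by term~\cite{col,mp}. We extend it linearly to divisors of degree zero with coefficients in $\Ql$.

\begin{corol}\label{vanish}
Let $D=\sum n_PP$, with $P\in X(\bar{\Q})$, $n_P\in\Ql$ and $\sum n_P=0$. If $D$ is supported on the cusps, or if $n_{\sigma P}=n_P$ for all $P$ and all $\sigma\in G_{\Q}$, then $\int_D\omega=0$.
\end{corol}

\begin{proof}
By linearity, we may take the $n_P$ to be integers. A cuspidal divisor of degree zero has torsion class, by the Manin--Drinfeld theorem~\cite{dri}. In the second case, the class of $D$ lies in $J_0(N)(\Q)$. By Lemma~\ref{rankin}, $\omega$ is a sum of differentials pulled back along $\Q$-homomorphisms $J_0(N)\rightarrow J_f$, where $J_f$ is the abelian variety attached to a newform with $L(f,1)\neq 0$. The theorem of Kolyvagin and Logachev (\cite{kl}; see also~\cite[Corollary~14.3]{kato}) states that $J_f(\Q)$ is finite for such $f$. So the image of $D$ in each $J_f$ has logarithm zero.
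\end{proof}

\section{The case of non-integral $j$-invariant}\label{nonint}

In this section we prove Proposition~\ref{int}. Let $E$, $p$ and $q$ be as in its statement, and suppose that $v_{\ell}(j(E))<0$ for some prime $\ell$. Over $\Q_{\ell}$, the curve $E$ is then an at most quadratic twist of a Tate curve $\mathbb{G}_m/y_0^{\Z}$, and we identify $E(\Ql)$ with $\Ql^{\times}/y_0^{\Z}$.

A non-split Cartan subgroup is the multiplicative group of a field, and has index two in its normaliser. Therefore:
\begin{equation}\label{sq}
\text{an element of the normaliser with eigenvalue $1$ has square $1$.}
\end{equation}
This has a well-known consequence (cf.~\cite[Proposition~2.2]{lem1}).

\begin{lem}\label{tate}
We have $\ell\equiv\pm 1\pmod p$ and $p\mid v_{\ell}(y_0)$. In particular, $\ell\geq 2p-1>m+2$ and $\ell\nmid 2N$.
\end{lem}

\begin{proof}
The normaliser contains $-1$, so it contains the mod $p$ image of the Tate curve. Every element of that image has eigenvalue $1$. By~\eqref{sq}, the Galois group of $\Q_{\ell}(\mu_p,y_0^{1/p})/\Q_{\ell}$ is killed by $2$. Hence $\ell\neq p$ and $\ell^2\equiv 1\pmod p$. The ramification index is prime to $p$, so $p\mid v_{\ell}(y_0)$.
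\end{proof}

We now put coordinates on the level structures of $E$. There is a $G_{\Q}$-stable pair $\{C_1,C_2\}$ of distinct cyclic subgroups of order $m$. For odd $q$, this is the hypothesis. For $q=2$, take the two cyclic subgroups of order $4$ containing a rational point $R$ of order $2$. In this case we may assume that $R$ is not the class of $-1$. Indeed, if it is, we replace $E$ by $E/\gen{R}$, which has the same mod $p$ representation and has Tate parameter $y_0^2$, and we replace $R$ by the class of $y_0$, which generates the image of $E[2]$.

Write the non-split Cartan subgroup as $\F_p[\iota]^{\times}$, where $\iota^2=\delta\in\F_p$ is a non-square. Each element of $G_{\Q}$ conjugates $\iota$ to $\pm\iota$. Let $\zeta=e^{2\pi i/p}$. As $\iota$ does not preserve the line $\mu_p$, we may rescale $\iota$ so that it sends $\zeta^m\in E[p]$ to the class of a $p$th root of $y_0$. Write this root as $x_0^m$. Then
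\[
y_0=x_0^{mp}\qquad\text{and}\qquad v_{\ell}(x_0)\geq 1/m.
\]
The lines in $E[p]$ are
\[
A_{\infty}=\mu_p\qquad\text{and}\qquad A_a=(a+\iota)A_{\infty}=\gen{(\zeta^ax_0)^m}\quad(a\in\F_p).
\]
Each $C_i$ is either $\mu_m$ or $\gen{(\xi_ix_0)^p}$ with $\xi_i\in\mu_m$. If $m=4$, both are of the second kind and $\xi_1^2=\xi_2^2$, by our choice of $R$.

Next we choose weights. There are at least $(p-1)/2\geq 5$ elements $k\in\F_p$ for which $\kappa=k^2+4$ is a non-square. Fix one with $k\neq\pm1,\pm2$, and note that $k\neq 0$. Given distinct lines $A,B\subset E[p]$, there is a unique $t\in\F_p$ with $B=(t+\iota)A$. Put
\[
\Psi(A,B)=\zeta^{kt}+\zeta^{-kt},\qquad\Psi(A,A)=0.
\]
Exchanging $A$ and $B$, or replacing $\iota$ by $-\iota$, changes $t$ to $-t$. Thus $\Psi$ is symmetric, and $\Psi(\sigma A,\sigma B)=\Psi(A,B)$ for $\sigma\in G_{\Q}$. As $k\neq 0$, every row and column of $\Psi$ has sum zero.

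The next lemma is a variant of Sali\'e's evaluation of his exponential sums.

\begin{lem}\label{sum}
Let $r_0\in\F_p$ be a square root of $\delta\kappa$. Then
\[
\sum_{a,b\in\F_p}\Psi(A_a,A_b)\,\zeta^{a+b}=-2p\,(\zeta^{r_0}+\zeta^{-r_0}).
\]
\end{lem}

\begin{proof}
Since $(t+\iota)(a+\iota)=(at+\delta)+(a+t)\iota$, the relation $A_b=(t+\iota)A_a$ is equivalent to $ab+t(b-a)=\delta$. This equation is preserved by $(a,b,t)\mapsto(b,a,-t)$, so our sum is $2\sum\zeta^{a+b+kt}$, taken over its solutions in $\F_p^3$. In the coordinates
\[
r=a+b+kt,\qquad S=b-a-2t,\qquad T=t-kr/\kappa,
\]
the equation reads $S^2-\kappa T^2=4(r^2/\kappa-\delta)$. The left-hand side is the norm form of $\F_{p^2}$. So there is one solution $(S,T)$ when $r=\pm r_0$, and there are $p+1$ for every other $r$. The lemma follows from $\sum_r\zeta^r=0$.
\end{proof}

Replacing $x_0$ by the variable $x$ in the formulae above, we regard the $C_i$ and the lines $A$ as subgroups of $\mathbb{G}_m/x^{mp\Z}$. Over $\C$, this curve is $\C/L$ with $L=\gen{\tau,1}$. Define
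\[
F=\sum_{i=1}^2\sum_{A\neq B}\Psi(A,B)\,h(L,C_i,A,B).
\]

\begin{prop}\label{coef}
We have $F=\sum_{n\geq 2}c_nx^n$, where $v_{\ell}(c_n)\geq 0$ for all $n$ and $v_{\ell}(c_2)=0$. Moreover, $F$ is unchanged if $h$ is replaced by $h_0$ in its definition.
\end{prop}

\begin{proof}
Let $Q=\xi x^{pj}$, with $\xi\in\mu_m$, be any point of order $m$, and write $Z_A=Z(Q,L_A)$. The quotient of our curve by $A_a$ is $\mathbb{G}_m/(\zeta^ax)^{m\Z}$. In it, $Q$ becomes $\xi(\zeta^ax)^e$, where $0\leq e<m$ and $e\equiv pj\pmod m$. Hence
\[
Z_{A_a}=\phi(\zeta^ax)\qquad(a\in\F_p),
\]
where $\phi(x)=c+\beta_Qx+\cdots$ is the series~\eqref{exp} with $y=x^m$, $u=\xi x^e$ and $\alpha=e/m$. As $m\geq 3$, the coefficient $\beta_Q$ is $\xi$ if $e=1$, is $-\xi^{-1}$ if $e=m-1$, and is $0$ otherwise. Formula~\eqref{exp} also applies to $Z_{A_{\infty}}=pZ(pQ,\gen{p\tau,1})$. It shows that every $Z_A$ is a power series in $x$ over $\Z[1/2m,\mu_{mp}]$.

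Since the rows and columns of $\Psi$ have sum zero, $F$ is the sum, over the generators $Q$ of $C_1$ and $C_2$, of
\begin{equation}\label{FQ}
F_Q=\sum_{A\neq B}\Psi(A,B)Z_AZ_B=\sum_{A\neq B}\Psi(A,B)(Z_A-c)(Z_B-c).
\end{equation}
In particular, its coefficients are $\ell$-integral. The terms on the right involving $A_{\infty}$ add up to
\[
2(Z_{A_{\infty}}-c)\sum_{a\in\F_p}(\zeta^{ka}+\zeta^{-ka})\bigl(\phi(\zeta^ax)-c\bigr),
\]
which is $O(x^3)$ because $k\neq\pm1,\pm2$. Applying Lemma~\ref{sum} to the other terms, we get
\[
F_Q=-2p\,(\zeta^{r_0}+\zeta^{-r_0})\,\beta_Q^2\,x^2+O(x^3).
\]
All generators of $\mu_m$ have $\beta_Q=0$. Among the generators of $\gen{(\xi_ix)^p}$, two have $\beta_Q=\pm\xi_i$ and the rest have $\beta_Q=0$. Therefore
\[
c_2=-4p\,(\zeta^{r_0}+\zeta^{-r_0})\sum_{C_i\neq\mu_m}\xi_i^2.
\]
Each of the last two factors is a root of unity, or a sum of two roots of unity whose ratio has odd order. Such a sum is an algebraic unit or twice one. As $\ell\nmid 2p$, we obtain $v_{\ell}(c_2)=0$.

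Finally, any $\SL_2(\Z)$-translate of $F_Q$ again has the shape~\eqref{FQ}, for another point $Q$ of order $m$ and another matrix $\Psi$ whose rows and columns have sum zero. In each term on the right, at least one of $A,B$ differs from $A_{\infty}$, so there is no constant term. Thus $F$ is a cusp form on $\Gamma(mp)$. The contribution of $h-h_0$ to $F$ is then both a cusp form and a linear combination of translates of an Eisenstein series, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{int}]
Let $\mathcal{O}$ be the ring of integers of a large enough finite extension of $\Q_{\ell}$. As $\ell\nmid N$, the curve $X$ is smooth over $\mathcal{O}$. The Tate curve $\mathbb{G}_m/x^{mp\Z}$, with the subgroups $C_i,A,B$, defines a point $P_{i,A,B}(x)\in X(\mathcal{O}[[x]])$ whose value at $x=0$ is a cusp~\cite[VII]{dr}. Consider the divisor of degree zero
\[
D(x)=\sum_{i=1}^2\sum_{A\neq B}\Psi(A,B)\,P_{i,A,B}(x).
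\]
The divisor $D(0)$ is cuspidal. The points of $D(x_0)$ are the quadruples $(E,C_i,A,B)$, which $G_{\Q}$ permutes without changing their weights. So Corollary~\ref{vanish} applies to both divisors. The points $P_{i,A,B}(x_0)$ and $P_{i,A,B}(0)$ have the same reduction, so~\eqref{omega} and Proposition~\ref{coef} give
\[
0=\int_{D(x_0)}\omega-\int_{D(0)}\omega=\int_0^{x_0}F\,\frac{dx}{x}=x_0^2\Bigl(\frac{c_2}{2}+\sum_{n\geq 3}\frac{c_n}{n}\,x_0^{n-2}\Bigr).
\]
For $n\geq 3$, Lemma~\ref{tate} yields
\[
v_{\ell}(n)\leq\frac{n-2}{\ell-2}<\frac{n-2}{m}\leq v_{\ell}(x_0^{n-2}).
\]
The expression in brackets is therefore an $\ell$-adic unit. As $x_0\neq 0$, this is a contradiction.
\end{proof}

\begin{rem}
The same proof works for odd $q$ with a single $G_{\Q}$-stable subgroup $C$ of order $q$, after an isogeny to ensure that $C\neq\mu_q$. For $p\geq 11$ and $q<p$, it thus also recovers the integrality statements~\cite[Theorem~8.1]{dm} and~\cite[Proposition~2.1]{lem1}.
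\end{rem}

\section{The case of integral $j$-invariant}\label{finite}

Only finitely many $j$-invariants will remain. We exclude them by the following form of an argument of Serre~\cite{ser72,ser81}; see also~\cite{zyw}. Write $a_r=r+1-\#E(\F_r)$ for a prime $r$ of good reduction.

\begin{lem}\label{test}
Let $E/\Q$ have good reduction outside an integer $M$ divisible by $8$. Let $p\geq 5$ be a prime not dividing $M$ such that $\bar{\rho}_{E,p}$ takes values in the normaliser of a non-split Cartan subgroup. If $n>0$ and $-n$ is the square of a unit modulo $M$, then $p\mid a_r$ for some prime $r\mid n$.
\end{lem}

\begin{proof}
We use the description of inertia at $p$ in~\cite[\S1.11]{ser72}. If $E$ were ordinary at $p$, some element of inertia would have as eigenvalues $1$ and a generator of $\F_p^{\times}$, contrary to~\eqref{sq}. So $E$ is supersingular at $p$, and the image of inertia is cyclic of order $p^2-1$. In particular $p\mid a_p$, and we may assume that $p\nmid n$.

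Let $\varepsilon:G_{\Q}\rightarrow\{\pm1\}$ be the character whose kernel is the preimage of the Cartan subgroup. Elements of the normaliser outside the Cartan subgroup have trace zero, hence order dividing $2(p-1)$. So $\varepsilon$ is unramified at $p$, and is a Dirichlet character modulo $M$. Complex conjugation has eigenvalues $1$ and $-1$, so it lies outside the Cartan subgroup. Thus $\varepsilon(n)=\varepsilon(-1)=-1$. Some prime $r\mid n$ then has $\varepsilon(r)=-1$, and so $a_r\equiv 0\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\bar{\rho}_{E,p}$ is not surjective for some $p>37$. By Theorem~\ref{known}, it takes values in the normaliser of a non-split Cartan subgroup. This property is preserved by quadratic twists and by $2$-isogenies. By Theorem~\ref{split} and Proposition~\ref{int}, we have $q\leq 7$ and $j(E)\in\Z$. We list the possibilities as in~\cite{lem1,lem2}.

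Let $q=2$. Then $E$ has an equation $y^2=x^3+ax^2+bx$, with $a\neq 0$ as $E$ has no CM. It is a quadratic twist of
\[
E_d:\ y^2=x^3+dx^2+16dx,\qquad d=16a^2/b.
\]
With $t=d-64$, this equation has discriminant $2^{12}d^3t$ and $j$-invariant $(t+16)^3/t$. So $t$ is an integer dividing $2^{12}$. The $2$-isogeny with kernel $\gen{(0,0)}$ replaces $t$ by $2^{12}/t$, so we may assume that $t\mid 64$. The values $t=-1,8,-16,64,-64$ give the CM invariants $-3375,1728,0,8000,1728$. The other nine give the curves $E_d$ in Table~\ref{traces}.

Let $q\in\{3,5,7\}$. Then $j(E)$ is the value, at some $t\in\Q$, of the $j$-map of the genus zero curve $X_{\mathrm{sp}}^+(q)$. These maps are given in Table~\ref{jmaps} (see~\cite[p.~68]{chenthesis}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|}
\hline
$q$ & $j$ & possible $t\in\Z$\\
\hline\hline
$3$ & $\dfrac{(t-9)^3(t+3)^3}{t^3}$ & $t\mid 27$\\
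\hline
$5$ & $\dfrac{(t+5)^3(t^2-5)^3(t^2+5t+10)^3}{(t^2+5t+5)^5}$ & $-5\leq t\leq 0$\\
\hline
$7$ & $\dfrac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{(t^3-4t^2+3t+1)^7}$ & $-1\leq t\leq 3$\\
\hline
\end{tabular}
\medskip
\caption{Points of $X_{\mathrm{sp}}^+(q)$ with integral $j$-invariant.}
\label{jmaps}
\end{table}

Each numerator is monic and of larger degree than the denominator, so $t\in\Z$. For $q=3$ it follows that $t\mid 27$. For $q=5,7$, write the denominator as $g(t)^q$. The resultant of $g$ with each factor of the numerator is a power of $q$ up to sign, so the same is true of the integer $g(t)$. The polynomial $g(T)$ for $q=5$, and $g(T-1)$ for $q=7$, is Eisenstein at $q$, so $q^2\nmid g(t)$. Hence $|g(t)|\leq q$, which gives the last column. Substituting, we obtain the CM invariants
\[
0,\quad 1728,\quad 8000,\quad 54000,\quad 287496,\quad -32768,\quad -884736,\quad -12288000
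\]
and the two further values $-1728$ and $-5000$. These are the $j$-invariants of the first two curves in Table~\ref{traces}, whose discriminants are $-2^93^3$ and $-2^95^2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
Curve & $M$ & $n$ & $\sqrt{-n}\bmod M$ & $a_r$ for $r\mid n$\\
\hline\hline
$y^2=x^3-6x+8$ & $24$ & $23$ & $1$ & $a_{23}=-6$\\
$y^2=x^3+x^2-8x+8$ & $40$ & $31$ & $3$ & $a_{31}=-10$\\
$E_{32}$ & $8$ & $7$ & $1$ & $a_7=4$\\
$E_{56}$ & $56$ & $5\cdot 11$ & $1$ & $a_5=-2,\ a_{11}=4$\\
$E_{60}$ & $120$ & $7\cdot 17$ & $1$ & $a_7=4,\ a_{17}=-6$\\
$E_{62}$ & $248$ & $3\cdot 5$ & $27$ & $a_3=2,\ a_5=-2$\\
$E_{65}$ & $520$ & $31\cdot 41$ & $17$ & $a_{31}=6,\ a_{41}=-8$\\
$E_{66}$ & $264$ & $5\cdot 19$ & $13$ & $a_5=-2,\ a_{19}=-4$\\
$E_{68}$ & $136$ & $47$ & $15$ & $a_{47}=-8$\\
$E_{80}$ & $40$ & $3\cdot 13$ & $1$ & $a_3=2,\ a_{13}=-4$\\
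$E_{96}$ & $24$ & $23$ & $1$ & $a_{23}=-8$\\
\hline
\end{tabular}
\medskip
\caption{Data for Lemma~\ref{test}.}
\label{traces}
\end{table}

Non-CM curves with the same $j$-invariant are quadratic twists, so we may assume that $E$ is one of the curves in Table~\ref{traces}. In every row, the prime factors of $M$ are at most $31$, so Lemma~\ref{test} applies and $p$ divides one of the listed traces. These all satisfy $0<|a_r|\leq 10$, which contradicts $p>37$.
\end{proof}

\end{document}
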